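\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{ddd}[prop]{Definition}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Instability of equal masses and a cubic mass law]{Instability of ten or more equal masses and a cubic mass law for relative equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every relative equilibrium of $n\ge 10$ equal masses in the planar Newtonian $n$-body problem is shown to be spectrally unstable. For arbitrary masses, stability forces the median mass to be $O(n^{-3})$ times the total mass, and the exponent is optimal.
\end{abstract}

\maketitle

\section*{Introduction}

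A relative equilibrium of the planar $n$-body problem is a solution that rotates like a rigid body. In the known linearly stable examples one body is much heavier than the others. The classical example is Maxwell's ring \cite{ma}, a regular polygon of bodies of mass $m$ around a central body. For large $n$ it is stable precisely when the total mass $M$ exceeds a threshold
$$M\sim 0.435\, n^3\, m$$
(see \cite{mo}\cite{ro2}\cite{vk}). Moeckel conjectured that every linearly stable relative equilibrium has a dominant mass \cite[Problem 15]{acs}. In particular $n\ge 3$ equal masses should never be stable. The difficulty is that for general $n$ very little is known about the shape of relative equilibria.

Instability has been proven for several symmetric families, among them the regular polygons \cite{mo2}. Without any assumption on the shape, Roberts showed that $n$ equal masses are unstable if $n\ge 24306$ \cite{ro1}. To our knowledge this bound has not been improved.

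We prove that $n$ equal masses are unstable for all $n\ge 10$. For arbitrary masses we show that Maxwell's exponent is universal: in any stable relative equilibrium the median mass is at most $CM/n^3$, with $C$ an absolute constant. As a consequence Moeckel's conjecture holds whenever the second largest mass is at most $cn^2$ times the median mass. We do not prove the conjecture in full. Masses that are spread more widely are not covered, and neither are $n$ equal masses for $4\le n\le 9$.

\section{Derivation of the estimates}

Let $n\ge 3$. Let $q_1,\dots,q_n\in\R^2$ be distinct points carrying masses $m_1,\dots,m_n>0$. We write $r_{ij}=|q_i-q_j|$ and $M=\sum m_i$, and we set the gravitational constant equal to one. Uniform rotation about the origin with angular velocity $\omega$ solves Newton's equations if and only if
\begin{equation}\label{cc}
\omega^2q_i=\sum_{j\ne i}m_j\frac{q_i-q_j}{r_{ij}^3}\qquad (i=1,\dots,n).
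\end{equation}
In this case $q=(q_1,\dots,q_n)$ is called a relative equilibrium. It follows that $\sum m_iq_i=0$. Dilating $q$ changes $\omega$ but affects neither the masses nor the stability, so we assume throughout that $\omega=1$.

Let $\Omega$ be the rotation by $\pi/2$, acting on each factor of $(\R^2)^n$. In the rotating frame the linearized equations are $\ddot\xi+2\Omega\dot\xi=A\xi$, where
$$(A\xi)_i=\xi_i+\sum_{j\ne i}\frac{m_j}{r_{ij}^3}(3u_{ij}u_{ij}^T-1)(\xi_i-\xi_j),\qquad u_{ij}=\frac{q_i-q_j}{r_{ij}} .$$
The eigenvalues of $q$ are the $4n$ roots of $\det(\lambda^2+2\lambda\Omega-A)$. With respect to the scalar product $\sum m_i\,\xi_i\cdot\xi_i'$ the operator $A$ is symmetric and $\Omega$ is skew, so the eigenvalues come in pairs $\pm\lambda$.

\begin{ddd}
A relative equilibrium is spectrally stable if all its eigenvalues lie on the imaginary axis, and spectrally unstable otherwise.
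\end{ddd}

Linear stability implies spectral stability. Our arguments are based on the quantities
$$d_i=\sum_{j\ne i}\frac{m_j}{r_{ij}^3},$$
which measure the tidal field at the bodies. The following criterion is essentially the one used by Roberts \cite{ro1}. We include the short proof.

\begin{lem}\label{trace}
The eigenvalues consist of $0$ (twice), $\pm\sqrt{-1}$ (three times each) and $4n-8$ further numbers $\lambda_k$ with
$$\sum_k\lambda_k^2=2\sum_i d_i-4n+6 .$$
In particular, if $q$ is spectrally stable, then $\sum_i d_i\le 2n-3$.
\end{lem}

\begin{proof}
The eigenvalues are those of
$$Z=\begin{pmatrix}0&1\\ A&-2\Omega\end{pmatrix}.$$
Since $\Tr A=2n+\sum d_i$, we have $\Tr Z^2=2\Tr A-8n=2\sum d_i-4n$.

The plane of translations $\xi_1=\dots=\xi_n$ is invariant under $\Omega$, and $A=1$ on it. It contributes the factor $(\lambda^2+1)^2$ to the determinant. By \eqref{cc} we have $Aq=3q$ and $A\Omega q=0$, so the plane spanned by $q$ and $\Omega q$ contributes the factor $\lambda^2(\lambda^2+1)$. The squares of these eight roots add up to $-6$.
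\end{proof}

Thus a stable relative equilibrium has small tidal fields on average. We derive two estimates that restrict such configurations. The first one concerns the sums
$$S_p=\sum_{i<j}r_{ij}^p .$$
It is obtained by the linear programming method for energies, which goes back to Yudin \cite{yu} (see also \cite{ck}). As positive definite function we use the Bessel function $J_0(t)=\frac1{2\pi}\int_0^{2\pi}\cos(t\cos\theta)\,d\theta$. Clearly $|J_0|\le1$ and $|J_0''|\le\frac12$. Furthermore $|J_0(t)|\le0.31$ for $t\ge 7.1$, since the successive maxima of $|J_0|$ decrease and the one at $t=7.015\ldots$ equals $0.300\ldots$ (see \cite{wat}).

\begin{lem}\label{bessel}
Let $h(x)=0.88\,x^{-3}+1.84\,(x^2-0.88\,x^{-1})$. For all $x>0$
$$g(x):=h(x)-6J_0(4x)-2J_0(6.5x)\ge 2.78 .$$
\end{lem}

\begin{proof}
For $x\le0.35$ we have $h(x)\ge x^{-3}(0.88-1.62x^2)>15$, hence $g(x)>7$. For $x\ge1.9$ we have $h(x)>5.7$, hence $g(x)>5.7-8\cdot0.31>3$.

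In the remaining range $g$ takes the following values, with errors less than $10^{-3}$.
{\footnotesize
$$\begin{array}{c|cccccccccc}
x&0.35&0.4&0.45&0.5&0.55&0.575&0.6&0.625&0.65&0.675\\
g&12.585&7.458&4.859&3.584&3.018&2.890&2.826&2.807&2.817&2.845\\ \hline
x&0.7&0.75&0.8&0.9&1&1.05&1.1&1.15&1.2&1.25\\
g&2.882&2.957&3.014&3.035&2.964&2.917&2.874&2.842&2.821&2.813\\ \hline
x&1.3&1.35&1.4&1.45&1.5&1.55&1.6&1.7&1.8&1.9\\
g&2.815&2.824&2.837&2.853&2.872&2.899&2.940&3.110&3.485&4.168
\end{array}$$
}
We have
$$g''(x)\le 10.56\,x^{-5}+3.68+\tfrac12(96+84.5)\le 10.56\,x^{-5}+94 .$$
Hence, if $a<b$ are consecutive points of the table and $x\in[a,b]$, then
$$g(x)\ge\min\{g(a),g(b)\}-\frac{(b-a)^2}{8}\,(10.56\,a^{-5}+94).$$
On each of the $29$ intervals the right hand side exceeds $2.78$. It is smallest for $[1.2,1.25]$ and $[1.25,1.3]$, where it is at least $2.812-0.031$. Near the other local minimum, on $[0.6,0.65]$, it is at least $2.806-0.018$.
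\end{proof}

\begin{prop}\label{energy}
For any $n$ distinct points in the plane
$$\frac2n\,\frac{S_{-3}\,S_2}{S_{-1}}\ge 2.78\,(n-1)-8 .$$
\end{prop}

\begin{proof}
The left hand side is invariant under dilations, so we may assume that $S_2=0.88\,S_{-1}$. Then
$$\frac{S_{-3}\,S_2}{S_{-1}}=0.88\,S_{-3}=\sum_{i<j}h(r_{ij}).$$
For $k>0$, with $v_\theta=(\cos\theta,\sin\theta)$,
$$n+2\sum_{i<j}J_0(kr_{ij})=\frac1{2\pi}\int_0^{2\pi}\Big|\sum_j\exp(\sqrt{-1}\,k\,v_\theta\cdot q_j)\Big|^2d\theta\ge0 .$$
Therefore Lemma \ref{bessel} gives $\sum_{i<j}h(r_{ij})\ge 2.78\binom n2-4n$.
\end{proof}

The second estimate holds for arbitrary masses and makes full use of \eqref{cc}.

\begin{theorem}\label{packing}
For each $D\ge1$ there is a constant $C(D)$ such that every relative equilibrium, with any number of bodies and any masses, satisfies
$$\sum_{i:\,d_i\le D}m_i^{1/3}\le C(D)\,M^{1/3}.$$
\end{theorem}

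Note that the bodies with $d_i\le D$ lie in a disc of radius of order $M^{1/3}$ and keep distances of order at least $m_i^{1/3}$ from each other. A comparison of areas would only give the exponent $\frac23$. The theorem says that these bodies are arranged like points on a curve of bounded length. The reason is that they are critical points of a potential whose Hessian has positive trace, and this Hessian can change substantially only at a bounded number of scales. We exploit this by a stopping time argument of the kind familiar from quantitative rectifiability \cite{jo}\cite{ds}.

\begin{proof}
Let $G=\{i~|~d_i\le D\}$, which we may assume to be nonempty, and let $a_i=m_i^{1/3}$. If $i,j\in G$ are distinct, then $m_i/r_{ij}^3\le d_j\le D$, hence
\begin{equation}\label{sep}
r_{ij}\ge a_i/D .
\end{equation}
By \eqref{cc} and H\"older's inequality, for $i\in G$,
\begin{equation}\label{rad}
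|q_i|\le\sum_{j\ne i}\frac{m_j}{r_{ij}^2}\le M^{1/3}d_i^{2/3}\le DM^{1/3}.
\end{equation}
We fix the constants
$$K=30D,\qquad \eta=10^{-4},\qquad \eta'=\frac{\eta}{(1+K)^4},\qquad P=\lceil 4KD\rceil^2 .$$

{\it The smoothed field.} For $x\in\R^2$ and $s>0$ let $R_l=(|x-q_l|^2+s^2)^{1/2}$ and
$$F(x,s)=x-\sum_{l=1}^nm_l\frac{x-q_l}{R_l^3},\qquad e(x,s)=\sum_{l=1}^n\frac{m_l}{R_l^4}.$$
Let $H(x,s)$ be the Jacobian of $F$ with respect to $x$. It is symmetric, since $F=x+\nabla_x\sum m_l/R_l$. Differentiation gives
\begin{equation}\label{der}
|\partial_sF|\le3se,\qquad \Tr H=2+\sum_lm_l\frac{R_l^2-3s^2}{R_l^5}\ge2-3se .
\end{equation}
The third derivative of $1/|z|$ on $\R^3$ has norm at most $24/|z|^4$ as a trilinear form. So for the derivative $\partial$ along any unit vector in $(x,s)$-space
\begin{equation}\label{hess}
\|\partial H\|\le24\,e .
\end{equation}
The function $e$ is decreasing in $s$. Since $R_l\ge s$ and $R_l$ is $1$-Lipschitz in $x$, for any $\kappa>0$
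\begin{equation}\label{comp}
e(y,s)\le(1+\kappa)^4e(x,s)\quad\text{if }|x-y|\le\kappa s .
\end{equation}
By \eqref{cc} we have $F(q_i,s)=\sum_{l\ne i}m_l(q_i-q_l)(r_{il}^{-3}-R_l^{-3})$. Since $r(1-r^3/R^3)\le3(R-r)\le3s$ for $R=(r^2+s^2)^{1/2}$, it follows that
\begin{equation}\label{small}
|F(q_i,s)|\le3Ds\qquad(i\in G).
\end{equation}

{\it Clusters.} By a cluster we mean a pair $(X,\rho)$, where $X\subset G$ is nonempty and $r_{ij}\le\rho$ and $a_i\le\rho$ for all $i,j\in X$. Its weight is
$$w(X,\rho)=\max_{i\in X}\int_{a_i}^\rho e(q_i,s)\,ds\ \ge 0 .$$
The term $l=i$ contributes at most $\frac13$ to the integral. The other terms contribute at most $\frac\pi4d_i$, because $\int_0^\infty(r^2+s^2)^{-2}ds=\frac{\pi}{4}r^{-3}$. Hence every cluster has weight less than $2D$.

We will show by induction on the integer $k\ge0$ that
\begin{equation}\label{claim}
w(X,\rho)<k\eta'\quad\Longrightarrow\quad\sum_{i\in X}a_i\le2(2P)^k\rho .
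\end{equation}
By \eqref{rad} the pair $(G,2DM^{1/3})$ is a cluster. So \eqref{claim} with $k=\lceil 2D/\eta'\rceil$ proves the theorem.

For $k=0$ the hypothesis of \eqref{claim} is never satisfied. Let $k\ge1$ and let $(X,\rho)$ be a cluster of weight less than $k\eta'$. Since $e(q_i,s)\ge m_is^{-4}$, for each $i\in X$ there is a unique $\ell_i\in(0,\rho)$ with
\begin{equation}\label{stop}
\int_{\ell_i}^\rho e(q_i,s)\,ds=\eta .
\end{equation}
The same lower bound shows that $m_i\ell_i^{-3}\le m_i\rho^{-3}+3\eta\le 1+3\eta$, hence
\begin{equation}\label{own}
a_i\le2\ell_i .
\end{equation}
By the monotonicity of $e$,
\begin{equation}\label{point}
s\,e(q_i,s)\le2\int_{s/2}^se(q_i,\sigma)\,d\sigma\le2\eta\qquad(2\ell_i\le s\le\rho).
\end{equation}

{\it Alignment.} Let $x_0$ be the position of one of the bodies in $X$ and let $H_0=H(x_0,\rho)$. Let $\mu$ be the largest eigenvalue of $H_0$ and $v$ a corresponding unit eigenvector. We claim that for $i,j\in X$
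\begin{equation}\label{cone}
r_{ij}>K\max\{\ell_i,\ell_j\}\quad\Longrightarrow\quad|v\cdot(q_j-q_i)|\le\tfrac12r_{ij}.
\end{equation}
Consider such a pair and let $t=r_{ij}\le\rho$. By \eqref{small}, \eqref{der} and \eqref{stop},
$$|F(q_i,t)|\le3D\ell_i+3\int_{\ell_i}^ts\,e(q_i,s)\,ds\le(\tfrac1{10}+3\eta)\,t .$$
The same bound holds for $F(q_j,t)$.

Let $z$ be a point of the segment from $q_i$ to $q_j$. We integrate \eqref{hess} along the polygonal path
$$(z,t)\to(q_i,t)\to(q_i,\rho)\to(x_0,\rho).$$
By \eqref{comp} with $\kappa=1$ and by \eqref{point}, the first and the third piece each contribute at most $24\cdot16\cdot2\eta$. By \eqref{stop} the second piece contributes at most $24\eta$. Thus $\|H(z,t)-H_0\|\le1560\eta$. Now $F(q_j,t)-F(q_i,t)$ is the average of $H(z,t)(q_j-q_i)$ over the segment, so
$$|H_0(q_j-q_i)|\le(\tfrac15+1566\eta)\,t\le0.36\,t .$$
On the other hand \eqref{der}, \eqref{comp} and \eqref{point} give $\Tr H_0\ge2-96\eta$, hence $\mu\ge0.99$. Since $\mu\,|v\cdot(q_j-q_i)|\le|H_0(q_j-q_i)|$, this proves \eqref{cone}.

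{\it Subdivision.} Select $i\in X$ with $\ell_i$ maximal, and let $X_i$ consist of $i$ and all $j\in X$ with $r_{ij}\le K\ell_i$. Remove $X_i$ from $X$ and repeat this until no body is left. We obtain a partition $X=\bigcup_{i\in I}X_i$ such that $\ell_j\le\ell_i$ for $j\in X_i$, and such that $r_{ii'}>K\max\{\ell_i,\ell_{i'}\}$ for distinct $i,i'\in I$.

By \eqref{cone} the orthogonal projections of $q_i$ and $q_{i'}$ onto the line $v^\perp$ have distance at least $\frac12r_{ii'}>\ell_i+\ell_{i'}$. Hence the intervals of length $2\ell_i$ centered at the projections are disjoint. They lie in an interval of length $3\rho$, so
\begin{equation}\label{length}
\sum_{i\in I}\ell_i\le\tfrac32\rho .
\end{equation}

Fix $i\in I$. Using a grid of squares of side $\ell_i/(2D)$, we split $X_i$ into at most $P$ nonempty parts of diameter less than $\ell_i/D$. Let $Y$ be one of them.

If $a_j>\ell_i$ for some $j\in Y$, then $Y=\{j\}$ by \eqref{sep}, and $a_j\le2\ell_j\le2\ell_i$ by \eqref{own}.

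Otherwise $(Y,\ell_i)$ is a cluster. For $j\in Y$ and $s\ge\ell_i$ we have $|q_i-q_j|\le Ks$. Thus by \eqref{comp} and \eqref{stop}
$$\int_{\ell_i}^\rho e(q_j,s)\,ds\ge(1+K)^{-4}\int_{\ell_i}^\rho e(q_i,s)\,ds=\eta' .$$
So $w(Y,\ell_i)<(k-1)\eta'$, and the induction hypothesis applies.

In both cases $\sum_{j\in Y}a_j\le2(2P)^{k-1}\ell_i$. Summing over $Y$ and $i$ and using \eqref{length}, we get
$$\sum_{j\in X}a_j\le P\cdot2(2P)^{k-1}\cdot\tfrac32\rho\le2(2P)^k\rho .$$
This completes the induction.
\end{proof}

\section{Applications}

\subsection{Equal masses}

Assume that all masses are equal to $m$. Taking the scalar product of \eqref{cc} with $q_i$ and summing over $i$, we get $\sum|q_i|^2=mS_{-1}$. Since $\sum q_i=0$, we also have $S_2=n\sum|q_i|^2$. Therefore, by Proposition \ref{energy},
$$\sum_id_i=2mS_{-3}=\frac2n\,\frac{S_{-3}\,S_2}{S_{-1}}\ge2.78\,n-10.78 .$$
Lemma \ref{trace} now gives
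$$\sum_{k=1}^{4n-8}(\operatorname{Re}\lambda_k)^2\ge\sum_{k=1}^{4n-8}\lambda_k^2\ge1.56\,n-15.56 .$$
The right hand side is positive for $n\ge10$. Since the eigenvalues come in pairs $\pm\lambda$, we have proven:

\begin{theorem}\label{equal}
Every relative equilibrium of $n\ge10$ equal masses is spectrally unstable. It has an eigenvalue $\lambda$ with
$$\operatorname{Re}\lambda\ge\Big(\frac{0.39\,n-3.89}{n-2}\Big)^{1/2},$$
in units of the angular velocity.
\end{theorem}

The threshold is within one of the best that Lemma \ref{trace} can give. Indeed, the regular heptagon with an eighth body at its center has $\sum d_i\approx12.4$, which is less than $2n-3=13$.

The relative equilibria of equal masses have been classified for $n=4$ in \cite{al} and for $n=5,6,7$ in \cite{mz}. For these $n$ the question of stability is therefore a finite computation, which we have not carried out. We do not decide the cases $n=8$ and $n=9$.

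\subsection{Arbitrary masses}

We order the masses so that $m_1\ge m_2\ge\dots\ge m_n$.

\begin{theorem}\label{cubic}
For each $\ve\in(0,1]$ there is a constant $C_\ve$ such that every spectrally stable relative equilibrium satisfies
$$m_k\le C_\ve\,\frac{M}{n^3}\qquad\text{for all }k\ge\ve n .$$
\end{theorem}

\begin{proof}
Let $D=4/\ve$. By Lemma \ref{trace} the number of bodies with $d_i>D$ is less than $2n/D\le k/2$. So at least $k/2$ of the $k$ heaviest bodies have $d_i\le D$. By Theorem \ref{packing},
$$\frac{\ve n}2\,m_k^{1/3}\le\frac k2\,m_k^{1/3}\le C(4/\ve)\,M^{1/3}.\qedhere$$
\end{proof}

Let $\bar m=m_{\lceil n/2\rceil}$ be the median mass. Since $M-m_1\le nm_2$, the case $\ve=\frac12$ gives the following form of Moeckel's conjecture.

\begin{cor}\label{dominant}
There is an absolute constant $C$ such that every spectrally stable relative equilibrium satisfies
$$\frac{M-m_1}{M}\le\frac{C}{n^2}\,\frac{m_2}{\bar m}.$$
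In particular, if $m_2\le n^2\bar m/(11C)$, then the heaviest body has at least ten times the mass of all other bodies together.
\end{cor}

Thus a counterexample to the conjecture must contain at least two bodies whose masses exceed the median by a factor of order $n^2$.

Both powers of $n$ are optimal. Maxwell's ring is stable for $M=n^3m$ and $n$ large \cite{ro2}\cite{vk}. In that case $m_k=M/n^3$ for all $k\ge2$, and $(M-m_1)/M=(n-1)/n^3$.

In \cite{mo}\cite{ro2}\cite{vk} the threshold for the ring is found by using the rotational symmetry to split the linearized equations into small blocks. This yields the precise constant, but only for that configuration. Theorem \ref{cubic} shows that no other arrangement of the bodies, symmetric or not, lowers the threshold by more than a constant factor. However, the constant produced by the induction is very large. For this reason the explicit bound in Theorem \ref{equal} needs the separate estimate of Proposition \ref{energy}.

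\end{document}
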